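# A short proof of the Chen–Jost–Sun–Zhu theorem on Dirac boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jost, Sun and Zhu proved existence, uniqueness and a uniform $W^{1,p}$ estimate for Dirac equations with a rough connection $\nabla_0+\Gamma$ and chiral, MIT bag or $J$-boundary conditions. We give one elementary proof for all dimensions $m\ge2$. It quotes no unique continuation theorem, Carleman estimate or restriction theorem. It needs no hypothesis on $d\Gamma$, and it works for $\Gamma\in L^q$ with any $q>m$. The uniform estimate fails at $q=m$.

## 1. Introduction

### Setting

Let $M$ be a compact connected smooth Riemannian manifold of dimension $m\ge2$, with nonempty boundary and outward unit normal $n$. Let $E$ be a Dirac bundle with a smooth Dirac connection $\nabla_0$ and Dirac operator $D$.

Let $Q$ be a smooth, parallel, unitary endomorphism of $E$ such that, for a fixed sign $\sigma$,
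$$Q^*=\sigma Q,\qquad Q(X\cdot\psi)=-\sigma X\cdot Q\psi\quad(X\in TM).$$
Then $n\cdot Q$ is a Hermitian involution. Let $\mathcal B$ be either of the projections $\mathcal B^\pm=\frac12(1\pm n\cdot Q)$. The case $\sigma=1$ is the chiral condition, $\sigma=-1$ is the $J$-condition, and $Q=i$ is the MIT bag condition.

Call a one-form $\Gamma$ *admissible* if its values are skew-Hermitian endomorphisms commuting with Clifford multiplication and with $Q$. This means that $\nabla_0+\Gamma$ is a Dirac connection for which $Q$ is parallel, as required in [1]. Our assumption that $Q$ is also $\nabla_0$-parallel costs nothing. It is achieved by averaging $\nabla_0$ with its conjugate by $Q$, which changes $\Gamma$ by a fixed smooth form. Put
$$D_\Gamma=D+V_\Gamma,\qquad V_\Gamma=\sum_j e_j\cdot\Gamma(e_j).$$

**Theorem 1.** *Let $m<q<\infty$ and $1<p\le q$, and let $\Gamma\in L^q$ be admissible. Then*
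$$T_\Gamma=(D_\Gamma,\mathcal B):\ W^{1,p}(M;E)\longrightarrow L^p(M;E)\times W^{1-1/p,p}(\partial M;\operatorname{im}\mathcal B)$$
*is bijective, and*
$$\|\psi\|_{W^{1,p}}\le C\big(\|D_\Gamma\psi\|_{L^p}+\|\mathcal B\psi\|_{W^{1-1/p,p}}\big).\tag{1}$$
*The constant depends on $\Gamma$ only through an upper bound for $\|\Gamma\|_{L^q}$.*

### Previous results

The main theorem of Chen, Jost, Sun and Zhu [1, Theorem 1.1] gives this conclusion for $1<p<p^*$, assuming
$$\Gamma\in L^{2p^*},\quad d\Gamma\in L^{p^*},\qquad p^*>1\ \ (m=2),\qquad p^*\ge\tfrac{3m-2}{4}\ \ (m\ge3).$$
Their constant depends on both norms. Since $2p^*>m$, their theorem, including its endpoint, follows from Theorem 1 with $q=2p^*$. For the earlier $L^2$ Fredholm theory, see [2, 3].

The difficulty is uniqueness. The proof in [1], the only one I know of, treats two cases.

- For $m=2$ it uses a weighted Reilly formula for the twistor operator. The weight solves a Poisson equation involving the curvature.
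- For $m\ge3$ it doubles the manifold and invokes Jerison's unique continuation theorem for potentials in $L^{(3m-2)/2}$ [4]. That theorem rests on restriction-type estimates.

For second-order equations, Wolff [5] lowered the exponent for gradient potentials from $(3m-2)/2$ to $m$. He varied the linear part of the Carleman weight, and combined a covering lemma for convex sets with refined $L^p$ Carleman estimates. See [6, 7] for later developments and [8] for the consequence for the flat Dirac operator.

### What is new

We keep Wolff's idea of varying the weight, but simply average over the weights (Lemma 3). The identity
$$e^{(k+h)\cdot x}e^{(k-h)\cdot x}=e^{2k\cdot x}$$
and the Cauchy–Schwarz inequality replace the covering lemma. The average needs only two estimates for $D$. One follows by integration by parts, and the other from the explicit Schrödinger kernel.

This removes Jerison's theorem, the Reilly formula, the doubling and the distinction between dimensions. It also gives the weaker hypotheses of Theorem 1. Steps 1 and 4 of Section 3 use ideas from [1], and are proved here in full.

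### Results used without proof

Besides basic Sobolev space and Fredholm operator theory, we use three classical facts. None involves rough coefficients or unique continuation.

**(E)** For $u\in H^1_0(M;E)$ we have $\|u\|_{H^1}\le C(\|Du\|_2+\|u\|_2)$. This follows by integrating the Weitzenböck formula.

**(S)** On $\mathbb R^m$, for $2\le r\le\infty$,
$$\|e^{it\Delta}g\|_r\le C|t|^{-m(1/2-1/r)}\|g\|_{r'}.$$
This is interpolation between unitarity and the kernel bound $(4\pi|t|)^{-m/2}$.

**(F)** If the smooth problem $T_0=(D,\mathcal B)$ satisfies the Lopatinskii–Shapiro condition, then it is Fredholm between the spaces in Theorem 1 for every $1<p<\infty$. Its kernel consists of smooth sections, and its range is the annihilator of a finite-dimensional space of smooth pairs. See [9, §20.1] for $p=2$ and [10] for general $p$. This smooth theory is also the starting point of [1].

## 2. Unique continuation

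Fix $m<q<\infty$, and define
$$\frac1r=\frac12-\frac1q,\qquad \theta=\frac mq<1.$$
Then $2<r<\infty$ and $H^1\subset L^r$. This section proves the following.

**Proposition 2.** *If $\psi\in H^1_0(M;E)$ and $|D\psi|\le V|\psi|$ with $0\le V\in L^q(M)$, then $\psi=0$.*

### 2.1. Averaging over linear weights

**Lemma 3.** *Let $U\subset\mathbb R^m$ be bounded and measurable, let $1\le W\in L^q(U)$, and let $0\ne v\in L^r(U)$. For $k\in\mathbb R^m$ put*
$$u_k=\frac{e^{k\cdot x}v}{\|e^{k\cdot x}v\|_2},\qquad \Lambda_k=\|Wu_k\|_2 .$$
*Then for every ball $B\subset\mathbb R^m$ and every $0<\varepsilon\le1$,*
$$|B|\,\inf_{k\in B}\frac{\Lambda_k^{q-\varepsilon}}{\|u_k\|_r^{2q}}\le C(m,q,\varepsilon)\,\|W\|_q^q .$$

*Proof.* Remove the zero set of $v$ from $U$. Put $g_k=W|u_k|/\Lambda_k$. This is $e^{k\cdot x}W|v|$ normalized in $L^2$, so
$$g_{k+h}\,g_{k-h}=c_k(h)\,g_k^2,$$
where the positive number $c_k(h)$ is given by
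$$c_k(h)^{-2}=\iint\cosh\big(2h\cdot(x-y)\big)\,g_k(x)^2g_k(y)^2\,dx\,dy\ \ge1.\tag{2}$$
For $k\in B$, set
$$H_k=\{h:k+h\in B,\ k-h\in B\},\qquad a_k=\int_{H_k}c_k(h)\,dh .$$

*A bound for $a_k$.* Let $\bar x$ be the mean and $R^2$ the covariance matrix of the probability density $|u_k|^2$, with $R$ positive definite. In (2), use $g_k\ge|u_k|/\Lambda_k$ and Jensen's inequality for the convex function $t\mapsto\cosh\sqrt t$. This gives
$$c_k(h)^{-2}\ge\Lambda_k^{-4}\cosh(\sqrt8\,|Rh|).$$
Since $c_k\le1$, it follows that $c_k\le c_k^{\varepsilon/2}\le2\Lambda_k^\varepsilon e^{-\varepsilon|Rh|/2}$. Hence $a_k\le C\Lambda_k^\varepsilon/\det R$.

By Chebyshev's inequality, the ellipsoid $\{|R^{-1}(x-\bar x)|^2\le2m\}$ carries at least half of the mass of $|u_k|^2$. Hölder's inequality then gives $\frac12\le C(\det R)^{2/q}\|u_k\|_r^2$. Therefore
$$a_k\le C\Lambda_k^\varepsilon\|u_k\|_r^q.\tag{3}$$

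*The average.* Let $P(x)=\int_Bg_k(x)^2\,dk$, so that $\int P=|B|$. By Cauchy–Schwarz,
$$a_kg_k^2=\int_{H_k}g_{k+h}\,g_{k-h}\,dh\le P.\tag{4}$$
Parametrizing $B\times B$ by $(k+h,k-h)$ and using $c_k\le1$, we also get
$$P^2=2^m\int_B\int_{H_k}c_k(h)^2g_k^4\,dh\,dk\le2^m\int_Ba_kg_k^4\,dk.\tag{5}$$
Define
$$I_k=\int\frac{a_kg_k^2}{P}\,g_k^2\,dx,\qquad J_k=\int\frac{g_k^2}{P}\,W^q\,dx .$$
Then $\int_BJ_k\,dk\le\|W\|_q^q$, and (5) gives $\int_BI_k\,dk\ge2^{-m}|B|$.

Write the last factor in $I_k$ as $W^2|u_k|^2/\Lambda_k^2$ and apply Hölder's inequality with exponents $q/2$ and $r/2$. By (4), $(a_kg_k^2/P)^{q/2}\le a_kg_k^2/P$. Using also (3), we obtain
$$I_k^{q/2}\le\frac{\|u_k\|_r^q}{\Lambda_k^q}\,a_kJ_k\le C\,\frac{\|u_k\|_r^{2q}}{\Lambda_k^{q-\varepsilon}}\,J_k .$$
Now integrate over $B$. By Jensen's inequality the integral of the left side is at least $2^{-mq/2}|B|$, and the lemma follows. ∎

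### 2.2. A Sobolev inequality

The next lemma is a standard duality consequence of (S).

**Lemma 4.** *For $\kappa\ge0$, $\lambda>0$ and $v\in H^1(\mathbb R^m)$,*
$$\|v\|_r^2\le C(m,q)\,\big(\lambda(\kappa+\lambda)\big)^\theta\int\Big(1+\frac{\big||\xi|-\kappa\big|}{\lambda}\Big)^2|\hat v(\xi)|^2\,d\xi .$$

*Proof.* Put $\mu=\lambda(\kappa+\lambda)$, $d=\big||\xi|-\kappa\big|$ and $s=(|\xi|^2-\kappa^2)/\mu$. Since $|s|\le d(2\kappa+d)/\mu$, we have $1+|s|\le(1+d/\lambda)^2$.

Fix $\alpha\in(\theta,1)$ and let
$$\omega(\xi)=\int_0^\infty t^{\alpha-1}e^{-t}\cos(ts)\,dt=c_\alpha\operatorname{Re}\,(1+is)^{-\alpha}.$$
Since $\alpha<1$,
$$\omega\ge c_\alpha\cos(\alpha\pi/2)\,(1+|s|)^{-1}\ge c\,(1+d/\lambda)^{-2}.$$
Since $\alpha>\theta$, (S) gives, for every Schwartz function $g$,
$$\int\omega|\hat g|^2\le\int_0^\infty t^{\alpha-1}e^{-t}\,|\langle e^{it\Delta/\mu}g,g\rangle|\,dt\le C\mu^\theta\|g\|_{r'}^2 .$$
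The lemma follows by duality from $|\langle v,g\rangle|\le\|\omega^{-1/2}\hat v\|_2\,\|\omega^{1/2}\hat g\|_2$. ∎

### 2.3. Two weighted estimates

We work in a small coordinate ball or half-ball of $M$, with a unitary trivialization of $E$. Norms refer to Lebesgue measure unless stated otherwise. For a real function $\phi$, write
$$D_\phi u=e^\phi D(e^{-\phi}u)=Du-\nabla\phi\cdot u .$$
The proof below uses the classical commutator method of Carleman and Hörmander, followed by the usual freezing of coefficients at scale $\tau^{-1/2}$.

**Lemma 5.** *Let $\rho$ be a smooth real function with $d\rho(x_0)\ne0$, where $x_0$ may lie on $\partial M$. There are constants $K,\delta,c,C>0$ and a neighbourhood $U$ of $x_0$ in $M$ such that the following holds for all large $\tau$. Let*
$$\phi=\tau e^{K\rho}+k\cdot x,\qquad |k|\le\delta\tau,$$
*and let $u\in H^1_0(M;E)$ have support in $U$ and $\|u\|_2=1$. Then $\lambda=\|D_\phi u\|_2$ satisfies*
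$$\text{(a)}\quad\lambda^2\ge c\tau,\qquad\qquad\text{(b)}\quad\|u\|_r^2\le C\big(\lambda(\tau+\lambda)\big)^\theta .$$

*Proof.* By density, assume that $u$ is smooth with compact support in $U\setminus\partial M$.

(a) In this part we use the Riemannian measure, which affects only the constant $c$. For a unit vector field $\nu$, split $-\nu\cdot D=S+A$ into its formally symmetric and skew-symmetric parts. Its adjoint is $u\mapsto D(\nu\cdot u)$, so the Clifford relations give
$$A=(\nabla_0)_\nu-\tfrac12\sum_j e_j\cdot\nabla_{e_j}\nu\,\cdot{}.$$
Thus $A$ has scalar principal symbol, and $[S,A]$ has order at most one. By (E),
$$|\langle[S,A]u,u\rangle|\le C_0(\|Du\|_2+1),\tag{6}$$
where $C_0$ depends on $\nu$ only through a bound for its $C^2$ norm on the support of $u$. Fix a $C_0$ that works for all $\nu$ within $C^2$-distance $1$ of $\nu_0=\nabla\rho/|\nabla\rho|$ near $x_0$.

Write $\nabla\phi=\tau b\nu$ with $b>0$ and $|\nu|=1$. When $k=0$ we have $\nu=\nu_0$ for every $K$, and
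$$\frac{\partial_\nu b}{b}=K|\nabla\rho|+\partial_{\nu_0}\log|\nabla\rho| .$$
Choose $K$ so that this exceeds $C_0$ at $x_0$. Next choose $U$, and then $\delta$, small enough. By continuity, for all $|k|\le\delta\tau$, estimate (6) holds and
$$\inf_U\partial_\nu b-C_0\sup_Ub\ge c_1>0 .$$
Now $-\nu\cdot D_\phi=(S-\tau b)+A$, and $\|Du\|_2\le\lambda+\tau\sup_Ub$. Hence
$$\lambda^2\ge2\operatorname{Re}\langle(S-\tau b)u,Au\rangle=\tau\int(\partial_\nu b)|u|^2+\langle[S,A]u,u\rangle\ge c_1\tau-C_0(\lambda+1).$$
This proves (a) for large $\tau$.

(b) Choose a real $\chi\in C_c^\infty(\mathbb R^m)$ such that the functions $\chi_j(x)=\chi(\sqrt\tau\,x-j)$, $j\in\mathbb Z^m$, satisfy $\sum\chi_j^2=1$. Then $\sum|\partial\chi_j|^2\le C\tau$.

Whenever $\chi_ju\ne0$, pick $x_j\in U\cap\operatorname{supp}\chi_j$. Let $D_j$ be the constant-coefficient operator obtained from $D_\phi$ by freezing the principal part of $D$ and the term $\nabla\phi\,\cdot$ at $x_j$, and dropping the zeroth-order part of $D$. On $\operatorname{supp}\chi_j$,
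$$|(D_j-D_\phi)u|\le C\big(\tau^{-1/2}|\partial u|+\tau^{1/2}|u|\big).$$
By (E), $\|\partial u\|_2\le C(\lambda+\tau)$. Together with (a), this gives
$$\sum_j\|D_j(\chi_ju)\|_2^2\le C(\lambda^2+\tau)\le C\lambda^2 .\tag{7}$$

Let $|\cdot|_j$ be the metric norm at $x_j$, and put $\kappa_j=|d\phi(x_j)|_j\le C\tau$. Clifford multiplication by $\xi$ multiplies lengths by $|\xi|_j$. So, by the triangle inequality, the symbol of $D_j$ satisfies
$$|i\xi\cdot w-d\phi(x_j)\cdot w|\ge\big||\xi|_j-\kappa_j\big|\,|w| .$$
Extend $\chi_ju$ by zero. Apply Lemma 4 to its components, in linear coordinates that make $|\cdot|_j$ Euclidean. Uniformly in $j$, we get
$$\|\chi_ju\|_r^2\le C\big(\lambda(\tau+\lambda)\big)^\theta\Big(\|\chi_ju\|_2^2+\lambda^{-2}\|D_j(\chi_ju)\|_2^2\Big).$$
The triangle inequality in $L^{r/2}$ gives $\|u\|_r^2\le\sum_j\|\chi_ju\|_r^2$. Summing and using (7) proves (b). ∎

### 2.4. Proof of Proposition 2

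Suppose that $Z=\operatorname{supp}\psi$ is nonempty. Since $M$ is connected and has boundary, some $z\in Z$ lies on $\partial M$ or in the closure of $M\setminus Z$. In a chart around $z$, choose $y\in\mathbb R^m\setminus Z$ very close to $z$, and let $x_0\in Z$ be a point nearest to $y$. The function
$$\rho(x)=-|x-y|^2-|x-x_0|^2$$
has $d\rho(x_0)\ne0$, and $x_0$ is its only maximum point on $Z$ within the chart.

Take $K,U,\delta$ from Lemma 5, and put $f=e^{K\rho}$ and $\phi_k=\tau f+k\cdot x$. Let $\zeta\in C_c^\infty(U)$ equal $1$ near $x_0$. For some $\eta>0$ we have $f\le f(x_0)-4\eta$ on $Z\cap\operatorname{supp}d\zeta$. On the other hand, $\zeta\psi$ has positive $L^2$ norm on $\{f>f(x_0)-\eta\}$. Decrease $\delta$ so that $\delta|x|\le\eta$ on $U$. Then
$$\|e^{\phi_k}\nabla\zeta\cdot\psi\|_2\le Ce^{-\eta\tau}\|e^{\phi_k}\zeta\psi\|_2\qquad\text{for }|k|\le\delta\tau.\tag{8}$$

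Use the notation of Lemma 3 with
$$v=e^{\tau f}\zeta\psi,\qquad W=1+V,\qquad B=\{|k|\le\delta\tau\}.$$
For large $\tau$ and all $k\in B$, the hypothesis and (8) give
$$\|D_{\phi_k}u_k\|_2\le\|Vu_k\|_2+1\le2\Lambda_k .$$
Lemma 5 therefore yields
$$\Lambda_k\ge c\sqrt\tau,\qquad\|u_k\|_r^2\le C\big(\Lambda_k(\tau+\Lambda_k)\big)^\theta .$$
In particular, $\Lambda_k\le\|W\|_q\|u_k\|_r\le C(\tau+\Lambda_k)^\theta$. Since $\theta<1$, this forces $\Lambda_k\le\tau$ for large $\tau$. Hence
$$\|u_k\|_r^{2q}\le C(\tau\Lambda_k)^m .$$
Apply Lemma 3 with $\varepsilon<q-m$. Since $|B|=c\tau^m$, we obtain
$$\|W\|_q^q\ge c\inf_{k\in B}\Lambda_k^{q-m-\varepsilon}\ge c\,\tau^{(q-m-\varepsilon)/2}.$$
This is false for large $\tau$. ∎

## 3. Proof of Theorem 1

For admissible $\Gamma$, the potential $V_\Gamma$ is Hermitian and $D_\Gamma Q=-\sigma QD_\Gamma$. For $\psi,\eta\in H^1$, Green's formula reads
$$\int_M\big(\langle D_\Gamma\psi,\eta\rangle-\langle\psi,D_\Gamma\eta\rangle\big)=\int_{\partial M}\langle n\cdot\psi,\eta\rangle.\tag{9}$$

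**Step 1: uniqueness in $H^1$.** Let $\psi\in H^1$ satisfy $D_\Gamma\psi=0$ and $\mathcal B^\pm\psi=0$, for either sign. Taking $\eta=Q\psi$ in (9) gives
$$0=-\int_{\partial M}\langle\psi,n\cdot Q\psi\rangle=\pm\int_{\partial M}|\psi|^2 .$$
Thus $\psi\in H^1_0$. Since $|D\psi|\le|V_\Gamma||\psi|$, Proposition 2 gives $\psi=0$.

**Step 2: $T_0$ is an isomorphism for every $1<p<\infty$.** For a unit vector $\xi$ tangent to $\partial M$, the Hermitian involutions $i\,n\cdot\xi\,\cdot$ and $n\cdot Q$ anticommute. Hence $\mathcal B$ maps each eigenspace of the first isomorphically onto $\operatorname{im}\mathcal B$. This is the Lopatinskii–Shapiro condition, so (F) applies.

The kernel is zero by Step 1. Suppose that a smooth pair $(\eta,\beta)$ annihilates the range. Testing with sections supported in the interior gives $D\eta=0$. Then (9) gives $n\cdot\eta=\beta\in\operatorname{im}\mathcal B$ on $\partial M$. Since $n\,\cdot$ commutes or anticommutes with $n\cdot Q$, the section $\eta$ satisfies one of the two conditions $\mathcal B^\pm\eta=0$. By Step 1, $\eta=0$, and so $\beta=0$.

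**Step 3: $T_\Gamma$ is an isomorphism.** Define $\ell\in(1,\infty]$ by $1/\ell=1/p-1/q$. Since $q>m$, the embedding $W^{1,p}\subset L^\ell$ is compact. Hence $V_\Gamma:W^{1,p}\to L^p$ is compact, and $T_\Gamma$ is Fredholm of index zero.

Let $T_\Gamma\psi=0$. If $p<2$, the Sobolev and Hölder inequalities give $D\psi=-V_\Gamma\psi\in L^{p_1}$, where
$$\frac1{p_1}=\frac1p-\Big(\frac1m-\frac1q\Big)>\frac1q .$$
By Step 2, applied with both exponents, $\psi\in W^{1,p_1}$. After finitely many repetitions, $\psi\in H^1$. So $\psi=0$ by Step 1, and $T_\Gamma$ is bijective.

**Step 4: the constant is uniform.** If it were not, there would be admissible $\Gamma_j$, bounded in $L^q$, and sections $\psi_j$ with
$$\|\psi_j\|_{W^{1,p}}=1,\qquad T_{\Gamma_j}\psi_j\to0 .$$
Pass to a subsequence such that $\Gamma_j\rightharpoonup\Gamma$ in $L^q$, $\psi_j\rightharpoonup\psi$ in $W^{1,p}$, and $\psi_j\to\psi$ in $L^\ell$. The admissible forms are a closed linear subspace of $L^q$, so $\Gamma$ is admissible. Moreover, $V_{\Gamma_j}\psi_j\rightharpoonup V_\Gamma\psi$ in $L^p$. Thus $T_\Gamma\psi=0$, and $\psi=0$ by Step 3.

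It follows that $\|V_{\Gamma_j}\psi_j\|_p\le C\|\psi_j\|_\ell\to0$, so $T_0\psi_j\to0$. By Step 2, $\psi_j\to0$ in $W^{1,p}$, a contradiction. ∎

## 4. Two complements

### Dirac operators along a map

Let $M$ be spin, let $N\subset\mathbb R^L$ be a compact submanifold, and let $\Phi\in W^{1,q}(M;N)$ with $m<q<\infty$. Let $\Pi\in W^{1,q}$ be the orthogonal projection onto $\Phi^{-1}TN$.

The connection $d+[\Pi,d\Pi]$ on $M\times\mathbb R^L$ is metric and commutes with $\Pi$. On $\operatorname{im}\Pi$ it is the pulled-back Levi-Civita connection. Apply Theorem 1 on $\Sigma M\otimes\mathbb R^L$, with $\Gamma=[\Pi,d\Pi]\in L^q$ and with $Q$ acting on the spinor factor.

For $1<p\le q$, multiplication by $\Pi$ preserves the spaces involved and commutes with $T_\Gamma$. So Theorem 1 holds on $\Sigma M\otimes\Phi^{-1}TN$, with a constant depending on $\Phi$ only through $\|d\Phi\|_q$. This contains [1, Theorem 1.2]. The heat flow application in [1, §5] is derived there from these estimates, and we do not repeat it.

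### Sharpness of $q>m$

The following example is modelled on the Loss–Yau zero mode [11]. Let $M$ be the unit ball, and let $\gamma_1,\dots,\gamma_m$ be skew-Hermitian Clifford matrices. Let $E$ be the trivial bundle of square matrices of the same size, with the Hilbert–Schmidt metric and Clifford multiplication on the left. Take $Q=i$, and put
$$w=\varepsilon^2+|x|^2,\qquad\psi_\varepsilon=w^{-m/2}\Big(\varepsilon+\sum_jx_j\gamma_j\Big).$$
At each point $\psi_\varepsilon$ is a positive multiple of a unitary matrix. Differentiation gives $D\psi_\varepsilon=-m\varepsilon w^{-1}\psi_\varepsilon$.

Let $\Gamma_\varepsilon(e_j)$ be right multiplication by $-\varepsilon w^{-1}\psi_\varepsilon^{-1}\gamma_j\psi_\varepsilon$. Then $\Gamma_\varepsilon$ is admissible and $D_{\Gamma_\varepsilon}\psi_\varepsilon=0$. Also
$$|\Gamma_\varepsilon|\le C\varepsilon w^{-1},\qquad|d\Gamma_\varepsilon|\le C\varepsilon w^{-3/2},$$
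so $\|\Gamma_\varepsilon\|_m+\|d\Gamma_\varepsilon\|_{m/2}$ stays bounded as $\varepsilon\to0$. The boundary values of $\psi_\varepsilon$ stay bounded in $C^1$. By scaling, however,
$$\|\psi_\varepsilon\|_{W^{1,p}}\ge c\,\varepsilon^{m/p-m}\to\infty\qquad\text{for every }p>1 .$$
Thus the uniform estimate (1) fails at $q=m$, even if $d\Gamma$ is also bounded in $L^{m/2}$.
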